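\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{\large{\uppercase{Koszul Homology of Veronese Rings, Segre Products,\\ and Flag Varieties}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

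\begin{document}

\maketitle

\begin{abstract}
We show that, in characteristic zero and in sufficiently many variables, the Koszul homology algebra of a Veronese ring of degree at least three, or of a Segre product of at least three polynomial rings, is not generated by the lowest linear strand. In fact, no bounded number of strands suffices. This gives a negative answer to a question of Avramov for the classical algebras singled out by Conca, Katth\"an, and Reiner. The same holds for any product of partial flag varieties whose highest weight has at least three boxes. Together with a recent theorem of Sam, VandeBogert, and Weyman, this determines exactly which of these families are generated by the lowest linear strand. The proof evaluates the Koszul complex on super vector spaces, where each strand has a support variety and multiplication adds supports.
\end{abstract}

\section{Introduction}

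Let $R$ be a standard graded algebra over a field $k$, and let $K(R)$ be the Koszul complex on a basis of $R_1$. Its homology $H(R)$ is a bigraded algebra whose components $H_i(R)_j$ are the spaces of minimal syzygies of $R$. The $q$-th \textit{strand} $H^{[q]}=\bigoplus_p H_p(R)_{p+q}$ is the $q$-th row of the Betti table, and $H^{[1]}$ is the \textit{lowest linear strand}. Since $H^{[q]}H^{[q']}\subseteq H^{[q+q']}$, one may hope to build all syzygies of $R$ from the linear ones by multiplication.

There is some evidence for this when $R$ is Koszul. In that case $H_i(R)_j$ vanishes for $j>2i$ \cite{ACI1}, and it is spanned by products of classes from the lowest linear strand for $j=2i$ \cite{ACI2} and for $j=2i-1$ \cite[Thm 3.1]{BDGMS}. The following question is due to Avramov.

\begin{quest}\label{quest}
Let $R$ be a Koszul algebra. Does $H^{[1]}$ generate $H(R)$ as a $k$-algebra?
\end{quest}

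Boocher, D'Al\`i, Grifo, Monta\~no, and Sammartano found counterexamples among edge ideals of cycles \cite[Thm 3.15]{BDGMS}, while Diethorn proved that the answer is positive for edge ideals of forests \cite{D1}; see \cite[\S6.1]{D2} for a survey. The problem then became to decide the question for the Koszul algebras that occur in geometry. Conca, Katth\"an, and Reiner \cite{CKR} pointed out that it was open for Veronese rings and Segre products of polynomial rings, and they gave a positive answer for the second Veronese ring in characteristic zero. The Koszul homology of the Grassmannians of $2$-planes was studied by Gorodentsev, Khoroshkin, and Rudakov \cite{GKR}. Very recently, Sam, VandeBogert, and Weyman \cite[Thm 1.1.3]{SVW} treated the generic, symmetric, and skew-symmetric determinantal rings in characteristic zero. Their theorem gives a positive answer for Segre products with two factors, for second Veronese rings, and for Grassmannians of $2$-planes.

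In this paper, we show that these three families are the exceptions. Let $\lambda=(\lambda^1,\dots,\lambda^m)$ be a tuple of nonempty partitions, let $U=(U_1,\dots,U_m)$ be a tuple of finite-dimensional vector spaces, and set
\begin{align*}
R_\lambda(U)=\bigoplus_{q\geq0}\mathbb{S}_{q\lambda^1}(U_1)\otimes\dots\otimes\mathbb{S}_{q\lambda^m}(U_m),\qquad D=|\lambda^1|+\dots+|\lambda^m|,
\end{align*}
where $\mathbb{S}$ denotes a Schur functor. This is the homogeneous coordinate ring of a product of partial flag varieties, and it is Koszul \cite{Bez,IM}. It is the $d$-th Veronese ring if $\lambda=((d))$, the Segre product of $m$ polynomial rings if $\lambda=((1),\dots,(1))$, and the Pl\"ucker ring of a Grassmannian of $d$-planes if $\lambda=((1^d))$. The three families above are those with $D=2$.

\begin{thm}\label{thmintro}
Let $k$ have characteristic zero and assume that $D\geq3$. For every $s\geq1$ there is an integer $n_0$ such that, whenever $\dim U_i\geq n_0$ for all $i$, the algebra $H(R_\lambda(U))$ is not generated by $H^{[1]},\dots,H^{[s]}$.
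\end{thm}

Thus Question \ref{quest} has a positive answer for all $R_\lambda(U)$ with a given $\lambda$ if and only if $D\leq2$. For $D\geq3$, minimal generators occur in arbitrarily high strands as the dimensions grow, and the Koszul complex is eventually not formal. Generation by the lowest linear strand already fails for $\PP^n\times\PP^2\times\PP^2$ with $n$ large.

The syzygies of these rings are not known when $D\geq3$, and we do not compute them. In characteristic zero, generation is a statement about polynomial functors, so it can be tested on super vector spaces \cite{BR,SS}. There the Koszul complex acquires polynomial variables, and each strand has a support. This support is governed by the cohomology of multiplication by an odd element $\omega$, as in the theory of rank and resonance varieties \cite{AAH,EPY,PS}. The support of a product lies in the closure of the sum of the supports. We prove a structure theorem for the points in the support of a fixed strand, in the spirit of the strength arguments of \cite{AH}, and then construct a point of a higher strand that is not a limit of sums of such points.

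The paper is organized as follows. In Section 2, we describe the rings $R_\lambda(U)$, their super analogues, and their resonance varieties. In Section 3, we relate products in Koszul homology to sums of resonance varieties and work out the example $\PP^n\times\PP^2\times\PP^2$. Section 4 contains the structure theorem, and Section 5 contains the construction. In Section 6, we prove the main result and derive its consequences.

\section{Preliminaries}

Koszul homology commutes with field extension, so we assume from now on that $k$ is algebraically closed of characteristic zero. We say that $H(R)$ is \textit{generated by the first $s$ strands} if, for each $q\geq1$, the strand $H^{[q]}$ is the sum of the products $H^{[q_1]}\cdots H^{[q_w]}$ with $1\leq q_j\leq s$ and $q_1+\dots+q_w=q$. Since $H^{[0]}=k$, this is the condition in Theorem \ref{thmintro}.

\subsection{Coordinate Rings of Flag Varieties}

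We use the following standard model for $R_\lambda(U)$; see \cite[Ch.\ 8--9]{Ful}. Let $F_i$ be a vector space with basis $e_1,e_2,\dots$, whose dimension is the number of parts of $\lambda^i$. Let $G=\prod_i\GL(F_i)$, let $B\subseteq G$ be the upper triangular subgroup, and regard $\lambda$ as a dominant weight of $G$. Consider the graded algebra
\begin{align}\label{eqT}
T=\Sym\Big(\bigoplus_i U_i\otimes F_i\Big).
\end{align}
For $u\in U_i$, we call the elements $u^c=u\otimes e_c$ of $T_1$ the \textit{coordinates} of $u$. By the Cauchy formula, $R=R_\lambda(U)$ is the subalgebra of $T$ given by
\begin{align}\label{eqR}
R_q=\{f\in T_{qD}\mid f\text{ is a $B$-eigenvector of weight }q\lambda\}.
\end{align}

We call the $D$ boxes in the diagrams of $\lambda^1,\dots,\lambda^m$ \textit{slots} and number them $1,\dots,D$. If slot $a$ lies in the diagram of $\lambda^i$, we write $U(a)=U_i$ and $F(a)=F_i$. We denote by $\ell_a$ the length of the column containing $a$. Given vectors $u_a\in U(a)$, the \textit{bracket}
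\begin{align*}
[u_1,\dots,u_D]=\prod_{\text{columns }\gamma}\det\,(u_a^c)_{a\in\gamma,\ 1\leq c\leq|\gamma|}
\end{align*}
lies in $R_1$. It is a signed sum of the monomials $u_1^{c_1}\cdots u_D^{c_D}$ for which $a\mapsto c_a$ maps each column $\gamma$ bijectively onto $\{1,\dots,|\gamma|\}$. For Veronese rings and Segre products, the bracket is simply the product of its entries.

\begin{remk}\label{remkP}
Let $P\subseteq G$ be the stabilizer of all the subspaces $\langle e_1,\dots,e_{\ell_a}\rangle\subseteq F(a)$, and let $\varpi_a$ be the character of $P$ given by the determinant on the $a$-th of these subspaces. Every bracket is a $P$-eigenvector of weight $\lambda$. The $\varpi_a$ generate the character group of $P$. The weight of any $P$-eigenvector in $T$ is dominant and polynomial, so it is a sum of characters $\varpi_a$, possibly with repetitions.
\end{remk}

\subsection{Super Vector Spaces}

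We now allow each $U_i$ to be a finite-dimensional super vector space, that is, a direct sum of an even part and an odd part. We define $T$ and $R$ by (\ref{eqT}) and (\ref{eqR}), with $\Sym$ taken in the super sense. Thus
\begin{align*}
T=S\otimes\ext\Theta,
\end{align*}
where $S$ is the polynomial ring on the coordinates of the even basis vectors and $\Theta$ is spanned by the coordinates of the odd ones. We only use brackets with at most one odd entry, so no new signs arise, and Remark \ref{remkP} remains valid.

Write $V=R_1=V^+\oplus V^-$ for the decomposition into even and odd parts. Let $dV$ be a copy of $V$ with the parity reversed. The Koszul complex of $R$ is the supercommutative algebra
\begin{align*}
K=R\otimes\Sym(dV)\cong R\otimes\ext V^+\otimes\Sym(V^-),
\end{align*}
with the odd $R$-linear derivation $\partial$ given by $\partial(dv)=v$. Set $K_{p,q}=R_q\otimes\Sym^p(dV)$. Then $\partial$ maps $K_{p,q}$ to $K_{p-1,q+1}$, and the strand $H^{[q]}$ is the homology at $\bigoplus_pK_{p,q}$. When all the $U_i$ are even, these are the usual objects.

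The next lemma is a standard consequence of Schur--Weyl duality; see \cite[Ch.\ I, App.\ A]{Mac}, \cite{BR}, and \cite{SS}.

\begin{lemma}\label{lemmatransfer}
Fix $s$, an index $i$, and super vector spaces $U_j$ for $j\neq i$. Suppose that $H(R_\lambda(U))$ is generated by the first $s$ strands whenever $U_i$ is even. Then this holds for every super vector space $U_i$.
\end{lemma}

\begin{proof}
Each $K_{p,q}$ is a polynomial functor of $U_i$, obtained from tensor powers by taking direct sums, parity shifts, and images of idempotents. Therefore
\begin{align*}
K=\bigoplus_{M\geq0}K[M]\otimes_{\mathfrak{S}_M}U_i^{\otimes M},
\end{align*}
where $K[M]$ is a complex of representations of the symmetric group $\mathfrak{S}_M$ that does not depend on $U_i$. The product on $K$ is induced by maps $K[M]\otimes K[M']\to K[M+M']$, which also do not depend on $U_i$. The group algebra of $\mathfrak{S}_M$ is semisimple. Hence each $H^{[q]}$ has a decomposition of the same form, and so does the cokernel $Q$ of the multiplication map
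\begin{align*}
\bigoplus H^{[q_1]}\otimes\dots\otimes H^{[q_w]}\longrightarrow H^{[q]},
\end{align*}
where the sum is over $1\leq q_j\leq s$ with $\sum q_j=q$. The coefficient $Q[M]$ is the weight space of weight $(1,\dots,1)$ in the value of $Q$ at the even space $k^M$. It vanishes by hypothesis, so $Q=0$ for every $U_i$.
\end{proof}

\begin{remk}\label{remkretract}
If $U_i'\subseteq U_i$ for all $i$, then $H(R_\lambda(U'))$ is a bigraded algebra retract of $H(R_\lambda(U))$, by functoriality. So once generation by the first $s$ strands fails, it fails in all larger dimensions.
\end{remk}

\subsection{Resonance Varieties}

An odd element has square zero, so multiplication by it is a differential.

\begin{defn}
For $\omega\in V^-$, let $(R,\omega)$ be the complex $0\to R_0\xrightarrow{\omega}R_1\xrightarrow{\omega}R_2\to\cdots$. The $q$-th \textit{resonance variety} is
\begin{align*}
\Res_q=\{\omega\in V^-\mid H^j(R,\omega)\neq0\text{ for some }j\leq q\}.
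\end{align*}
For an odd element $\omega\in T_D$, let $t(\omega)$ be the least degree in which the cohomology $(0:_T\omega)/\omega T$ is nonzero, and set $t(\omega)=\infty$ if there is no such degree.
\end{defn}

By semicontinuity, the sets $\Res_q$ and $\{\omega\mid t(\omega)\leq t\}$ are Zariski closed. In particular, if $\omega_0$ is a limit of elements obtained from $\omega$ by linear changes of variables and nonzero scalars, then
\begin{align}\label{eqdegen}
t(\omega_0)\leq t(\omega).
\end{align}

The following lemma allows us to work in $T$ rather than in $R$. For Veronese rings and Segre products it is immediate, because $G$ is a torus and $(R,\omega)$ is a direct summand of $(T,\omega)$.

\begin{lemma}\label{lemmaRT}
If $\omega\in\Res_q$, then $t(\omega)\leq qD$.
\end{lemma}

\begin{proof}
Suppose that $t(\omega)>qD$. Let $M^j$ be the $B$-module $T_{jD}$ twisted by the character $-j\lambda$. Multiplication by $\omega$ gives a complex of $B$-modules $0\to M^0\to M^1\to\cdots$ that is exact at $M^0,\dots,M^q$. Its subcomplex of $B$-invariants is $(R,\omega)$.

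Let $\mathfrak{n}$ be the Lie algebra of the unipotent radical of $B$. By Kostant's theorem \cite{Kos}, if $M$ is a finite-dimensional $G$-module and $i>0$, then no dominant weight occurs in $H^i(\mathfrak{n},M)$. Since $H^i(B,M^j)$ is the weight space of weight $j\lambda$ in $H^i(\mathfrak{n},T_{jD})$, the modules $M^j$ have no higher $B$-cohomology.

Let $Z^j\subseteq M^j$ be the kernel of $\omega$. Then $Z^0=0$, and there are exact sequences
\begin{align*}
0\longrightarrow Z^j\longrightarrow M^j\longrightarrow Z^{j+1}\longrightarrow0\qquad(j<q).
\end{align*}
By induction, the $Z^j$ with $j\leq q$ have no higher cohomology, so these sequences remain exact after taking invariants. Hence $H^j(R,\omega)=0$ for $j\leq q$.
\end{proof}

\section{Supports of the Strands}

In this section, we turn generation of $H(R)$ into a condition on the resonance varieties. Sums of subsets of $V^-$ are Minkowski sums.

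\begin{prop}\label{propsupport}
Suppose that $H(R)$ is generated by the first $s$ strands, and let $q\geq1$. Then every $\omega\in\Res_q$ lies in the Zariski closure of
\begin{align*}
\Res_{q_1}+\dots+\Res_{q_w}
\end{align*}
for some integers $1\leq q_j\leq s$ with $q_1+\dots+q_w\leq q$.
\end{prop}

\begin{proof}
For a linear function $\varphi$ on $V^-$, let $\iota_\varphi$ be the even derivation of $K$ that kills $R$ and $dV^+$ and sends $dv$ to $\varphi(v)$ for $v\in V^-$. These derivations commute with each other and with $\partial$. So the coordinate ring $A=\Sym((V^-)^*)$ of $V^-$ acts on $K$ and on each strand. Since $k$ has characteristic zero, the graded dual of $\Sym(V^-)$ is a free $A$-module of rank one. Therefore the modules
\begin{align*}
\C_j=\bigoplus_pK_{p,j}^*\cong(R_j\otimes\ext V^+)^*\otimes A
\end{align*}
form a complex $\C$ of finitely generated free $A$-modules. The module $H_j(\C)$ is the graded dual of $H^{[j]}$, so the two have the same annihilator.

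We first locate the supports of the $H_j(\C)$. If $v_1,v_2,\dots$ is a basis of $V^-$ with dual basis $\varphi_1,\varphi_2,\dots$, then $\partial=\partial^++\sum_iv_i\iota_{\varphi_i}$, where $\partial^+$ is the Koszul differential of $R\otimes\ext V^+$. So the fiber of $\C$ at a point $\omega\in V^-$ is dual to the cochain complex
\begin{align*}
K_\omega=(R\otimes\ext V^+,\ \partial^++\omega),
\end{align*}
graded by the degree in $R$. Filter $K_\omega$ by exterior degree. The first term of this finite filtration is $(R,\omega)$, and all its factors are direct sums of copies of $(R,\omega)$. Let $c$ be the least integer with $H^c(R,\omega)\neq0$, or $c=\infty$ if there is none. Then $H^j(K_\omega)=0$ for $j<c$. If $c$ is finite, then $H^c(R,\omega)$ injects into $H^c(K_\omega)$. Localizing $\C$ at $\omega$ and applying Nakayama's lemma, we obtain
\begin{align}\label{eqsupp}
\omega\notin\Supp H_j(\C)\ \text{ for }j<c,\qquad\omega\in\Supp H_c(\C)\ \text{ if }c<\infty.
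\end{align}
In particular, $\Supp H_j(\C)\subseteq\Res_j$ for all $j$.

Next suppose that $\varphi\in A$ vanishes on $\Res_{q_1}+\dots+\Res_{q_w}$. Let $\Delta\varphi\in A^{\otimes w}$ be the function $(\omega_1,\dots,\omega_w)\mapsto\varphi(\omega_1+\dots+\omega_w)$. It vanishes on the support of the finitely generated module $\bigotimes_jH_{q_j}(\C)$. So some power of $\Delta\varphi$ annihilates this module, and hence also $\bigotimes_jH^{[q_j]}$. By the Leibniz rule, the multiplication map carries the action of $\Delta\varphi$ to the action of $\varphi$. Thus a power of $\varphi$ annihilates $H^{[q_1]}\cdots H^{[q_w]}$.

Now let $\omega\in\Res_q$. We may assume that $\omega\neq0$, so that $1\leq c\leq q$. There are finitely many sums $\Res_{q_1}+\dots+\Res_{q_w}$ with $1\leq q_j\leq s$ and $\sum q_j=c$. If $\omega$ lies in none of their closures, then some $\varphi\in A$ vanishes on all of them but not at $\omega$. By the hypothesis and the previous paragraph, a power of $\varphi$ annihilates $H^{[c]}$. This contradicts (\ref{eqsupp}).
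\end{proof}

The following example is not needed for the main result, but it shows the method in its simplest form.

\begin{ex}\label{exsegre}
Let $\lambda=((1),(1),(1))$. Take $U_1$ odd with basis $\theta_1,\theta_2,\theta_3$, and take $U_2$ and $U_3$ even with bases $x_1,x_2,x_3$ and $y_1,y_2,y_3$. An element $\omega=\sum\theta_if_i$ of $V^-$ is a triple of bilinear forms in $x$ and $y$.

If the $f_i$ have no common factor, then every triple $g$ of bilinear forms with $f_ig_j=f_jg_i$ is a scalar multiple of $f$, and so $\omega\notin\Res_1$. Thus, for $\omega\in\Res_1$, the $f_i$ share a linear factor in $x$, share a linear factor in $y$, or are proportional. It follows that every $\omega\in\Res_1+\Res_1$ has the following property: there are subspaces $X,Y\subseteq k^3$, whose codimensions add up to some $a\leq2$, such that the restrictions of the $f_i$ to $X\times Y$ span a space of dimension at most $2-a$. This is a closed condition.

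Now let $f_1,f_2,f_3$ be the components of the cross product $x\times y$. Their restrictions to $X\times Y$ are linearly independent when $a\leq1$, and they are not all zero when $a=2$. So $\omega$ is not in the closure of $\Res_1+\Res_1$. On the other hand, the element
\begin{align*}
\alpha=x_1y_1^2\,(x_1\theta_2\theta_3+x_2\theta_3\theta_1+x_3\theta_1\theta_2)\in R_2
\end{align*}
satisfies $\omega\alpha=0$. It is not a multiple of $\omega$, because setting $x=y$ kills $\omega$ but not $\alpha$. Hence $\omega\in\Res_2$. By Proposition \ref{propsupport}, Lemma \ref{lemmatransfer}, and Remark \ref{remkretract}, the Koszul homology of the Segre variety $\PP^n\times\PP^2\times\PP^2$ is not generated by the lowest linear strand for any sufficiently large $n$.
\end{ex}

\section{The Structure of Resonant Elements}

Throughout this section, $T=S\otimes\ext\Theta$, where $S$ is a polynomial ring in $N$ variables and $\Theta$ is finite-dimensional. We assume that $D\geq3$ and set $\delta=D-1$. An odd element $\omega\in T_D$ can be written as
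\begin{align*}
\omega=\sum_j\theta_jf_j+(\text{terms of degree at least $3$ in }\Theta),
\end{align*}
where the $\theta_j$ form a basis of $\Theta$ and $f_j\in S_\delta$. We denote by $W(\omega)$ the span of the $f_j$. For a space of linear forms $Y\subseteq S_1$, we denote by $\rho(\omega,Y)$ the dimension of the image of $W(\omega)$ in $S/(Y)$.

Our aim is to show that if $t(\omega)\leq t$, then $W(\omega)$ becomes small modulo at most $t/\delta$ linear forms. The precise notion is the following.

\begin{defn}
For $t\geq1$ and $C\geq0$, let $\X_t(C)$ be the set of odd elements $\omega\in T_D$ for which there is a subspace $Y\subseteq S_1$ with
\begin{align*}
\delta\dim Y\leq t\qquad\text{and}\qquad\rho(\omega,Y)\leq C\,(t-\delta\dim Y)\,N^{\delta-2}.
\end{align*}
\end{defn}

\begin{lemma}\label{lemmaX}
The set $\X_t(C)$ is Zariski closed and grows with $t$ and $C$. Moreover,
\begin{align*}
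\X_t(C)+\X_{t'}(C)\subseteq\X_{t+t'}(C).
\end{align*}
\end{lemma}

\begin{proof}
For $Y$ of fixed dimension, an upper bound on $\rho(\omega,Y)$ is a closed condition on the pair $(\omega,Y)$. Since Grassmannians are projective, $\X_t(C)$ is closed. Monotonicity is clear. The inclusion follows from $\rho(\omega+\omega',Y+Y')\leq\rho(\omega,Y)+\rho(\omega',Y')$ and $\dim(Y+Y')\leq\dim Y+\dim Y'$.
\end{proof}

We need two elementary bounds on Hilbert functions.

\begin{lemma}\label{lemmahilb}
Let $J\subsetneq S$ be a homogeneous ideal of height at most $h$.
\begin{itemize}
\item[(i)] For $e\geq1$, we have $\dim J_e\leq hN^{e-1}$.
\item[(ii)] If $J$ is prime and contains no linear form, then $\dim J_\delta\leq\binom{h+\delta}{\delta}N^{\delta-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $J$ has height exactly $h$. By Noether normalization, there are coordinates $x_1,\dots,x_N$ with $J\cap k[x_{h+1},\dots,x_N]=0$. So $\dim J_e\leq\dim(x_1,\dots,x_h)_e\leq hN^{e-1}$, which is (i).

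For (ii), we may assume that $J\neq0$. Then $J$ defines an irreducible nondegenerate projective variety $X_r\subseteq\PP^{h+r}$, where $r=N-1-h\geq1$. Taking general hyperplane sections, we obtain varieties $X_j\subseteq\PP^{h+j}$ for $0\leq j\leq r$. They are nondegenerate, and they are irreducible for $j\geq1$ \cite[Prop 18.10]{Har}. Let $a(j,e)$ be the dimension of the space of forms of degree $e$ on $\PP^{h+j}$ that vanish on $X_j$. Then $a(j,1)=0$, and $a(0,e)\leq\binom{h+\delta}{\delta}$ for $e\leq\delta$. Restriction to the hyperplane gives
\begin{align*}
a(j,e)\leq a(j,e-1)+a(j-1,e)\qquad(j\geq1).
\end{align*}
Since $(j+1)^{e-3}+j^{e-2}\leq(j+1)^{e-2}$ for $e\geq3$, induction yields $a(j,e)\leq\binom{h+\delta}{\delta}(j+1)^{e-2}$ for $2\leq e\leq\delta$.
\end{proof}

The next lemma explains the factor $\delta$ in the definition of $\X_t(C)$: a linear form with a sufficiently general coefficient contributes $\delta$ to $t(\omega)$.

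\begin{lemma}\label{lemmatate}
Write $S=S'[y_1,\dots,y_r]$, where $S'$ is a polynomial ring and $r\geq1$. Let $\beta_1,\dots,\beta_r\in S'_{\delta-1}\otimes\Theta$ be linearly independent at every point of $\Spec S'$ outside a closed subset of codimension greater than $t$. Then, in degrees at most $t$, the cohomology of $(T,\sum y_a\beta_a)$ is spanned by the classes of the elements of $\beta_1\cdots\beta_r\,(S'\otimes\ext\Theta)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the exterior algebra on $\varepsilon_1,\dots,\varepsilon_r$, and let $Y=\langle y_1,\dots,y_r\rangle$. Splicing the minimal free resolution of $k$ over $\Gamma$ with its dual gives an exact complex of free $\Gamma$-modules
\begin{align*}
\cdots\longrightarrow\Gamma\otimes Y^*\longrightarrow\Gamma\xrightarrow{\varepsilon_1\cdots\varepsilon_r}\Gamma\longrightarrow\Gamma\otimes Y\longrightarrow\Gamma\otimes\Sym^2Y\longrightarrow\cdots.
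\end{align*}
The maps in the left half are linear in the $\varepsilon_a$, and those in the right half are multiplication by $\sum y_a\varepsilon_a$. Let $\varepsilon_a$ act on $M=S'\otimes\ext\Theta$ as $\beta_a$, and tensor this complex with $M$ over $\Gamma$. The right half of the resulting complex $\mathcal{T}$ is $(T,\sum y_a\beta_a)$. It therefore suffices to show that $\mathcal{T}$ is exact in $\Theta$-degrees at most $t$.

At a prime of $S'$ where the $\beta_a$ are independent, they extend to a basis of the localization of $S'\otimes\Theta$. The localization of $M$ is then free over $\Gamma$, so $\mathcal{T}$ is exact there. Hence the cohomology of $\mathcal{T}$ is supported on $V(\mathfrak{a})$ for an ideal $\mathfrak{a}\subseteq S'$ of grade greater than $t$.

Each map in $\mathcal{T}$ raises the $\Theta$-degree by $1$ or by $r$. So $\mathcal{T}$ is a direct sum of bounded complexes $0\to E^0\to E^1\to\cdots$ of finitely generated free $S'$-modules, in which a term of $\Theta$-degree $j$ is some $E^i$ with $i\leq j$. The cohomology of $E$ is $\mathfrak{a}$-torsion, so it equals the local hypercohomology $H^i_{\mathfrak{a}}(E)$. This vanishes for $i\leq t$, because the $E^i$ are free and $\mathfrak{a}$ has grade greater than $t$.
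\end{proof}

We can now prove the structure theorem.

\begin{prop}\label{propstructure}
Let $t\geq1$ and $C\geq\binom{t+\delta}{\delta}+t(2t+1)$. If $\omega\in T_D$ is odd and $t(\omega)\leq t$, then $\omega\in\X_t(C)$.
\end{prop}

The point is that the bound on $C$ does not depend on $N$ or on $\Theta$.

\begin{proof}
Replace each $\theta\in\Theta$ by $\tau\theta$, divide by $\tau$, and let $\tau$ tend to $0$. This does not change $W=W(\omega)$. So by (\ref{eqdegen}) we may assume that $\omega=\sum\theta_jf_j$. Then $(T,\omega)$ is the cohomological Koszul complex on the $f_j$, which has no cohomology in $\Theta$-degrees less than the height of $(W)$. Thus $W$ lies in a homogeneous prime $\mathfrak{p}$ of height at most $t$. Let $Y=\mathfrak{p}_1$. Applying Lemma \ref{lemmahilb}(ii) to $\mathfrak{p}/(Y)$, we find that
\begin{align*}
\dim Y\leq t\qquad\text{and}\qquad\rho(\omega,Y)\leq\binom{t+\delta}{\delta}N^{\delta-2}.
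\end{align*}

Call a subspace $Y\subseteq S_1$ \textit{admissible} if either $\delta\dim Y<t$, or $\delta\dim Y=t$ and $W\subseteq(Y)$. We claim that if $\dim Y\leq t$ and $Y$ is not admissible, then $Y$ has a hyperplane $Y'$ with
\begin{align}\label{eqstep}
\rho(\omega,Y')\leq\rho(\omega,Y)+(2t+1)N^{\delta-2}.
\end{align}
The claim implies the proposition. Indeed, the zero subspace is admissible, so after at most $t$ steps we reach an admissible $Y$ with $\rho(\omega,Y)\leq CN^{\delta-2}$. Such a $Y$ shows that $\omega\in\X_t(C)$.

To prove the claim, let $y_1,\dots,y_r$ be a basis of $Y$ and write $S=S'[y_1,\dots,y_r]$. After changing the basis of $\Theta$, we may assume that the nonzero $f_j$ form a basis of $W$ and that $f_1,\dots,f_M$ form a basis of $W'=W\cap(Y)$. The codimension of $W'$ in $W$ is $\rho(\omega,Y)$. For $j\leq M$, write
\begin{align*}
f_j\equiv\sum_{a=1}^ry_ag_{aj}\pmod{(Y)^2},\qquad g_{aj}\in S'_{\delta-1}.
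\end{align*}
For a nonzero $c\in k^r$, let $J_c\subseteq S'$ be the ideal generated by the forms $\sum_ac_ag_{aj}$ with $j\leq M$.

Suppose first that some $J_c$ has height at most $2t$. After changing the basis of $Y$, we may assume that $c=(0,\dots,0,1)$. Let $Y'=\langle y_1,\dots,y_{r-1}\rangle$. Modulo $(Y')$, the space $W'$ is contained in $y_r(J_c)_{\delta-1}+y_r^2S_{\delta-2}$. By Lemma \ref{lemmahilb}(i), this has dimension at most $(2t+1)N^{\delta-2}$, and (\ref{eqstep}) follows.

It remains to rule out the case where every $J_c$ has height greater than $2t$. Set $\beta_a=\sum_{j\leq M}\theta_jg_{aj}$. The locus where the $\beta_a$ are dependent is the union of the sets $V(J_c)$ over $c\in\PP^{r-1}$. Its codimension is at least $2t+1-(r-1)>t$, so Lemma \ref{lemmatate} applies. Since $Y$ is not admissible, there are two possibilities.

If $\delta r>t$, we substitute $y_a\mapsto\tau y_a$, $\theta_j\mapsto\tau^{-1}\theta_j$ for $j\leq M$, and $\theta_j\mapsto\tau\theta_j$ for $j>M$. The limit at $\tau=0$ is $\omega_0=\sum y_a\beta_a$. Since $\beta_1\cdots\beta_r$ has degree $\delta r$, Lemma \ref{lemmatate} gives $t(\omega_0)>t$. This contradicts (\ref{eqdegen}).

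If $\delta r=t$ and $W\not\subseteq(Y)$, we may assume that $f_{M+1}$ has nonzero image $\bar f$ in $S'=S/(Y)$. We make the same substitution, except that we leave $\theta=\theta_{M+1}$ fixed. The limit is now $\omega_0=\sum y_a\beta_a+\theta\bar f$. Let $T'=T/(\theta)$, with differential $\sum y_a\beta_a$. There is an exact sequence of complexes
\begin{align*}
0\longrightarrow\theta T'\longrightarrow(T,\omega_0)\longrightarrow T'\longrightarrow0.
\end{align*}
By Lemma \ref{lemmatate}, the cohomology of $T'$ in degrees at most $t$ is spanned by the class of $\beta_1\cdots\beta_r$, which has degree $t$. Consequently $\theta T'$ has no cohomology in degrees at most $t$. The connecting map sends the class of $\beta_1\cdots\beta_r$ to the class of $\theta\bar f\beta_1\cdots\beta_r$. This element is nonzero and involves no $y_a$, so it is not a coboundary in $\theta T'$. Hence $t(\omega_0)>t$, which again contradicts (\ref{eqdegen}).
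\end{proof}

\section{Construction of a Resonant Element}

In this section, we assume that $D\geq3$ and keep the notation $\delta=D-1$. We construct an element of the form $\omega=\sum y_a\beta_a$, involving $L$ linear forms $y_a$, that is resonant in degree less than $\delta L$. The saving comes from a linear relation among the $\beta_a$, as in Example \ref{exsegre}. We then show that $W(\omega)$ remains large modulo any space of fewer than $L$ linear forms.

If some column of $\lambda$ has length at least two, we number the slots so that slots $1$ and $2$ lie in the same column, and we set $\epsilon=1$. Otherwise we set $\epsilon=-1$. In both cases $\ell_1=\ell_2$, and we call this number $\ell$. Fix an integer $b\geq4$ and set
\begin{align*}
L_0=\ell b,\qquad n=2DL_0.
\end{align*}

\begin{constr}\label{constr}
Each $U_i$ will be the super vector space whose basis consists of the vectors introduced below that are assigned to it.

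\medskip\noindent\textit{Step 1.} Introduce even vectors $y_j\in U(1)$ and $x_j\in U(2)$ for $1\leq j\leq b$, and even vectors $z_{a,\nu}\in U(a)$ for $1\leq a\leq D$ and $1\leq\nu\leq n$. Introduce odd vectors $\theta_{ij\mu}\in U(3)$ for $1\leq i<j\leq b$ and $\mu=(\mu_4,\dots,\mu_D)\in\{1,\dots,n\}^{D-3}$. Set
\begin{align*}
\omega_0=\sum_{i<j}\sum_\mu\Big([y_j,x_i,\theta_{ij\mu},z_{4,\mu_4},\dots,z_{D,\mu_D}]+\epsilon\,[y_i,x_j,\theta_{ij\mu},z_{4,\mu_4},\dots,z_{D,\mu_D}]\Big).
\end{align*}
Let $S'$ be the polynomial ring on the coordinates of the vectors $x_j$ and $z_{a,\nu}$. We can write
\begin{align*}
\omega_0=\sum_{j=1}^b\sum_{c=1}^\ell y_j^c\beta_j^c\qquad\text{with }\beta_j^c\in S'_{\delta-1}\otimes\Theta.
\end{align*}
By the choice of $\epsilon$, the substitution $y_j^c\mapsto x_j^c$ kills $\omega_0$. So the $L_0$ elements $\beta_j^c$ span a space of some dimension $r$ with $1\leq r<L_0$ over the fraction field of $S'$. Multiply $r$ independent ones, and divide the product by the greatest common divisor of its coefficients. This gives a nonzero homogeneous element $\alpha_0\in S'\otimes\ext^r\Theta$ that annihilates every $\beta_j^c$. Its degree $e$ satisfies
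\begin{align}\label{eqgain}
1\leq e\leq\delta r<\delta L_0.
\end{align}

Up to a nonzero constant, $\alpha_0$ depends only on the span of the $\beta_j^c$. The group $P$ preserves the span of the $y_j^c$ with $c\leq\ell$, and $\omega_0$ is a $P$-eigenvector, so $P$ also preserves the span of the $\beta_j^c$. Hence $\alpha_0$ is a $P$-eigenvector. By Remark \ref{remkP}, its weight is $\varpi_{a_1}+\dots+\varpi_{a_w}$ for some slots $a_1,\dots,a_w$. Comparing degrees, we have $\ell_{a_1}+\dots+\ell_{a_w}=e$.

\medskip\noindent\textit{Step 2.} We now add terms that correct this weight to a multiple of $\lambda$. For each $\kappa=1,\dots,w$, choose a slot $a'_\kappa\neq a_\kappa$. Introduce an even vector $v_\kappa\in U(a_\kappa)$ and odd vectors $\theta_{\kappa\mu}\in U(a'_\kappa)$, where $\mu$ runs over the functions from the remaining $D-2$ slots to $\{1,\dots,n\}$. Let $\omega_\kappa$ be the sum over $\mu$ of the brackets having $v_\kappa$ in slot $a_\kappa$, the vector $\theta_{\kappa\mu}$ in slot $a'_\kappa$, and $z_{a,\mu(a)}$ in each remaining slot $a$. Write
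\begin{align*}
\omega_\kappa=\sum_{c=1}^{\ell_{a_\kappa}}v_\kappa^c\gamma_\kappa^c\quad\text{with }\gamma_\kappa^c\in S'_{\delta-1}\otimes\Theta,\qquad\text{and set}\qquad\alpha_\kappa=\prod_{c=1}^{\ell_{a_\kappa}}\gamma_\kappa^c.
\end{align*}

For fixed $\kappa$, the $\gamma_\kappa^c$ are linearly independent over the fraction field of $S'$. To see this, regard a linear relation among them as a coordinate vector placed in slot $a_\kappa$. Comparing coefficients of the odd variables, we find that the bracket vanishes for an arbitrary vector in slot $a'_\kappa$ and any choice of the $z_{a,\nu}$ in the remaining slots. Since $n\geq D$, the vectors $(z_{a,\nu}^c)_{c\leq\ell_a}$ span the space of all coordinate vectors in slot $a$. So the bracket vanishes for all choices in the other slots, and the relation is zero.

Thus $\alpha_\kappa\neq0$. Since $\omega_\kappa$ is a $P$-eigenvector of weight $\lambda$, the element $\alpha_\kappa$ is a $P$-eigenvector of weight $\ell_{a_\kappa}\lambda-\varpi_{a_\kappa}$.

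\medskip\noindent\textit{Step 3.} Finally, we set
\begin{align*}
\omega=\omega_0+\omega_1+\dots+\omega_w\in V^-,\qquad L=L_0+e.
\end{align*}
\end{constr}

\begin{lemma}\label{lemmaresonant}
In Construction \ref{constr}, we have $\omega\in\Res_e$. Moreover,
\begin{align*}
eD<\delta L,\qquad L\leq n/2,\qquad N\leq2D^2n,
\end{align*}
where $N$ is the number of variables of $S$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_0\alpha_1\cdots\alpha_w$. The factors are nonzero and involve disjoint sets of odd variables, so $\alpha\neq0$. It is a $P$-eigenvector of weight
\begin{align*}
\sum_{\kappa=1}^w\varpi_{a_\kappa}+\sum_{\kappa=1}^w(\ell_{a_\kappa}\lambda-\varpi_{a_\kappa})=e\lambda,
\end{align*}
so $\alpha\in R_e$. We have $\omega\alpha=0$, because $\omega_\kappa\alpha_\kappa=0$ for $0\leq\kappa\leq w$. The element $\omega$ lies in the ideal generated by the coordinates of the $y_j$ and $v_\kappa$, whereas $\alpha$ involves none of them. So $\alpha\notin\omega R$, and $H^e(R,\omega)\neq0$.

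By (\ref{eqgain}), we have $eD=e+\delta e<\delta L_0+\delta e=\delta L$ and $L<DL_0=n/2$. There are $2b+w+Dn$ even basis vectors, each with at most $D$ coordinates, and $2b+w\leq(D+1)L_0\leq n$. Hence $N\leq2D^2n$.
\end{proof}

\begin{lemma}\label{lemmalarge}
In Construction \ref{constr}, let $Y\subseteq S_1$ be a subspace of dimension $L-u$, where $u\geq1$. Then
\begin{align*}
\rho(\omega,Y)\geq\frac{ub}{8D}\Big(\frac n2\Big)^{D-3}.
\end{align*}
\end{lemma}

\begin{proof}
Consider the torus acting on $S$ that is generated by the diagonal torus of $G$ and the following operations: scaling a single vector $z_{a,\nu}$ or $v_\kappa$, scaling a pair $x_j,y_j$ by the same factor, and scaling all the $y_j$ by the same factor. The variables of $S$ have pairwise distinct weights. The space $W(\omega)$ is spanned by the coefficients in $\omega$ of the coordinates of the odd basis vectors. These coefficients are weight vectors, and those belonging to different odd basis vectors have different weights.

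In particular, $\rho(\omega,-)$ is constant on the orbit of $Y$ in the Grassmannian, and it can only drop on the closure of this orbit. The closure contains a fixed point. We may therefore assume that $Y$ is spanned by variables.

Say that a variable \textit{survives} if it is not in $Y$. Say that an odd basis vector $\theta$ \textit{survives} if $\omega$ has a monomial that involves a coordinate of $\theta$ and in which all even variables survive. By the distinctness of the weights, $\rho(\omega,Y)$ is at least the number of surviving odd basis vectors. There is no cancellation among the monomials of the brackets that define $\omega$. For each slot $a$, at least $n-L\geq n/2$ of the vectors $z_{a,\nu}$ have all their coordinates surviving.

Let $u_1$ be the number of survivors among the $e$ variables $v_\kappa^c$ with $c\leq\ell_{a_\kappa}$. Let $L_0+u_0$ be the number of survivors among the $2L_0$ variables $x_j^c,y_j^c$ with $c\leq\ell$. Then $(e-u_1)+(L_0-u_0)\leq L-u$, that is,
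\begin{align}\label{equ}
u_0+u_1\geq u.
\end{align}

For at least $u_1/D$ values of $\kappa$, some $v_\kappa^c$ with $c\leq\ell_{a_\kappa}$ survives. For each of them, at least $(n/2)^{D-2}\geq b\,(n/2)^{D-3}$ of the vectors $\theta_{\kappa\mu}$ survive. This accounts for at least $\frac{u_1b}{D}(n/2)^{D-3}$ surviving odd vectors.

Now suppose that $u_0>0$. For $c\in\mathbb{Z}/\ell$, set
\begin{align*}
I_c=\{i\mid x_i^{c+1}\text{ survives}\},\qquad J_c=\{j\mid y_j^c\text{ survives}\}.
\end{align*}
Since $\sum_c(|I_c|+|J_c|)=\ell b+u_0$, we can choose $c$ with $|I_c|+|J_c|\geq b+u_0/D$. Both sets have at most $b$ elements, so the smaller has at least $u_0/D$ elements and the larger has at least $b/2$. The number of unordered pairs $\{i,j\}$ with $i\neq j$, $i\in I_c$, and $j\in J_c$ is therefore at least
\begin{align*}
\frac12\cdot\frac{u_0}{D}\Big(\frac b2-1\Big)\geq\frac{u_0b}{8D}.
\end{align*}
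If $\ell\geq2$, then $c\neq c+1$. If $\ell=1$, then slots $1$ and $2$ lie in different columns. In either case, $y_j^cx_i^{c+1}$ divides a monomial of every bracket in $\omega_0$ that begins with $y_j,x_i$. So each of these pairs contributes at least $(n/2)^{D-3}$ surviving odd vectors from Step 1. Adding the two counts and using (\ref{equ}) completes the proof.
\end{proof}

\section{The Main Result}

We now restate and prove Theorem \ref{thmintro}.

\begin{thm}\label{thmmain}
Let $k$ be a field of characteristic zero, and let $\lambda$ be a tuple of nonempty partitions with $D\geq3$ boxes in total. For every $s\geq1$ there is an integer $n_0$ such that $H(R_\lambda(U))$ is not generated by the first $s$ strands for any tuple $U$ of vector spaces of dimension at least $n_0$.
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. By Remark \ref{remkretract}, it suffices to show that generation fails for one tuple of even vector spaces. Suppose, to the contrary, that $H(R_\lambda(U))$ is generated by the first $s$ strands for all even $U$. Applying Lemma \ref{lemmatransfer} to one index at a time, we see that the same is true for all tuples of super vector spaces.

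Let $\delta=D-1$ and
\begin{align*}
C=\binom{sD+\delta}{\delta}+sD(2sD+1).
\end{align*}
By Lemma \ref{lemmaRT} and Proposition \ref{propstructure}, we have $\Res_q\subseteq\X_{qD}(C)$ for $1\leq q\leq s$ and for every $U$. By Proposition \ref{propsupport} and Lemma \ref{lemmaX}, it follows that
\begin{align*}
\Res_q\subseteq\X_{qD}(C)\qquad\text{for all }q\geq1,
\end{align*}
with the same constant $C$.

Choose an integer $b>8CD\delta\,(4D^2)^{D-3}$, and let $U$ and $\omega$ be as in Construction \ref{constr}. By Lemma \ref{lemmaresonant}, we have $\omega\in\Res_e\subseteq\X_{eD}(C)$. So there is a subspace $Y\subseteq S_1$ with
\begin{align*}
\delta\dim Y\leq eD\qquad\text{and}\qquad\rho(\omega,Y)\leq C\,(eD-\delta\dim Y)\,N^{D-3}.
\end{align*}
Since $eD<\delta L$, we can write $\dim Y=L-u$ with $u\geq1$, and then $eD-\delta\dim Y<\delta u$. Combining Lemma \ref{lemmalarge} with the bound $N\leq2D^2n$, we obtain
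\begin{align*}
\frac{ub}{8D}\Big(\frac n2\Big)^{D-3}\leq\rho(\omega,Y)\leq C\delta u\,(2D^2n)^{D-3}.
\end{align*}
This says that $b\leq8CD\delta\,(4D^2)^{D-3}$, contradicting the choice of $b$.
\end{proof}

To state the resulting classification, we recall two notions. Following Myers \cite{My}, we call $H(R)$ \textit{strand-Koszul} if it is a Koszul algebra for the grading by strands. Following Positselski \cite{Pos}, we call $K(R)$ \textit{quasi-formal} if its Eilenberg--Moore spectral sequence degenerates on the second page. Formal DG algebras are quasi-formal \cite[Prop 2.1]{Pos}. If $R$ is Koszul, then $H(R)$ is strand-Koszul if and only if $K(R)$ is quasi-formal \cite[Thm B]{My}.

\begin{cor}\label{corclass}
Let $k$ have characteristic zero, and let $U$ range over the tuples of vector spaces. The following conditions on $\lambda$ are equivalent.
\begin{itemize}
\item[(i)] $D\leq2$.
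\item[(ii)] $H(R_\lambda(U))$ is strand-Koszul for all $U$.
\item[(iii)] $K(R_\lambda(U))$ is quasi-formal for all $U$.
\item[(iv)] $H(R_\lambda(U))$ is generated by the lowest linear strand for all $U$.
\item[(v)] There is an $s$ such that $H(R_\lambda(U))$ is generated by the first $s$ strands for all $U$.
\end{itemize}
\end{cor}

\begin{proof}
If $D=1$, then $R_\lambda(U)$ is a polynomial ring. If $D=2$, it is defined by the $2\times2$ minors of a generic or generic symmetric matrix, or by the $4\times4$ Pfaffians of a generic skew-symmetric matrix. The Koszul homology of these rings is strand-Koszul by \cite[Thm 1.1.3]{SVW}. Thus (i) implies (ii). Conditions (ii) and (iii) are equivalent by the theorem of Myers. It is clear that (ii) implies (iv) and that (iv) implies (v). Finally, (v) implies (i) by Theorem \ref{thmmain}.
\end{proof}

We record the most classical cases separately. They follow from Theorem \ref{thmmain} with $s=1$ and the theorem of Myers.

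\begin{cor}
Let $k$ have characteristic zero and let $d\geq3$. Let $R$ be the $d$-th Veronese ring of a polynomial ring in $n$ variables, the Segre product of $d$ polynomial rings in $n$ variables, or the Pl\"ucker ring of the Grassmannian of $d$-planes in $k^n$. For all sufficiently large $n$, the algebra $H(R)$ is not generated by the lowest linear strand, and the DG algebra $K(R)$ is not formal.\hfill\qed
\end{cor}

We close with two remarks on the scope of the result.

\begin{remk}
For fixed $\lambda$ and $s$, the conclusion of Theorem \ref{thmmain} holds with the same $n_0$ in all but finitely many positive characteristics. Indeed, take $\dim U_i=n_0$ for all $i$. The ring and its Koszul complex are defined over $\mathbb{Z}$, and over $\mathbb{Q}$ generation fails in some internal degree. For all but finitely many primes, the homology up to that internal degree is obtained from the integral homology by reduction, and the rank of the multiplication map cannot increase. Larger dimensions are then covered by Remark \ref{remkretract}.
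\end{remk}

\begin{remk}
Our argument does not give an explicit value of $n_0$, since we have no control over the powers of $\varphi$ in the proof of Proposition \ref{propsupport}. In particular, it does not decide Question \ref{quest} for the Veronese embeddings of a given projective space of small dimension.
\end{remk}

\end{document}
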